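\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Uniform existence of the IDS by mass transport]{Uniform existence of the
integrated density of states on metric graphs over $\ZZ^d$ by mass transport}
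\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gruber, Lenz and Veseli\'c: for ergodic
Schr\"odinger operators on the metric graph $\ZZ^d$ with finitely many potentials
and boundary conditions, the normalized eigenvalue counting functions converge,
uniformly in the energy, to the function given by the Shubin-Pastur formula.
One dimension inequality treats finite and infinite volume together. No Banach
space valued ergodic theorem is needed, and the limit does not have to be
identified afterwards. Convergence holds in the mean along every van Hove
sequence, and almost surely whenever pattern frequencies exist. An example
shows that the last condition cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{integrated density of states} (IDS) of
random quantum graphs with a $\ZZ^d$-structure, whose potentials and boundary
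conditions are drawn ergodically from finite sets. There are two natural
candidates for the IDS: the limit of normalized eigenvalue counting functions of
finite subgraphs, and the trace per unit volume of the spectral projections of
the infinite graph. Gruber, Lenz and Veseli\'c \cite[Theorem 3]{GLV07} showed that
the two agree and that the limit is uniform on the whole energy axis, although
the IDS is unbounded and may have jumps.

\smallskip

Their proof has three stages. Spectral shift estimates show that the counting
functions, after subtraction of a Dirichlet term, are almost additive. The Banach
space valued ergodic theorem of Lenz, M\"uller and Veseli\'c \cite{LMV08} then
produces a uniform limit. Finally, resolvent estimates and a Stone-Weierstrass
argument identify this limit with the trace per unit volume. The later
treatments known to us \cite{GLV08,PSS13,BS26} rest on the same kind of ergodic
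theorem. For bounded operators Lenz and Veseli\'c \cite{LV09} avoid it, by
combining weak convergence with convergence of the jumps. For the infinite
measures which occur on metric graphs, that combination yields only locally
uniform convergence.

Here the three stages are replaced by one inequality, Proposition~\ref{p-main}.
It says that the IDS of any translation invariant ensemble differs by at most
$4d/M$, at every energy, from the mean normalized counting function of a cube of
side $M$. The point is that the ensemble may have infinite mass. Thus the random
operator is an admissible ensemble, and so is the set of all translates of a
single finite subgraph. Applying the inequality to both, we compare the finite
volume counting function directly with the trace formula. What remains is the
scalar ergodic theorem for finitely many events.

The ingredients have a history. Dirichlet decoupling and the subtraction of the
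Dirichlet counting function are taken from \cite{GLV07}. The use of cube patterns
and the shape of the error bound \eqref{e-error} are due to \cite{LMV08}, whose
average over shifted tilings reappears as the finite volume case of
Proposition~\ref{p-main}. The proposition itself is a version, for boundary
conditions, of the rank inequality in von Neumann algebras, which was applied to
combinatorial graphs by Elek \cite{Ele08} and by Bordenave, Sen and Vir\'ag
\cite[Lemma 6.1]{BSV17}. Its proof uses the standard fact that the trace property
is a mass transport identity \cite{AL07,LPV07}. Putting finite and infinite
graphs on an equal footing is the idea of Benjamini and Schramm \cite{BS01}; for
quantum graphs it was used in \cite{AISW21} to obtain vague convergence. Our
contribution is the short route to the theorem which results from combining
these ideas.

One correction is necessary. In \cite{GLV07} almost sure convergence is asserted
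along every van Hove sequence. In this generality it is false, because the
pointwise ergodic theorem is. We prove it along every van Hove sequence for
which pattern frequencies exist, which is the property used in \cite{GLV07}, and
we prove convergence in the mean without any restriction.

\medskip

Section~\ref{s-model} contains the model and the theorem. The basic inequality
is proven in Section~\ref{s-rank} and rewritten in terms of patterns in
Section~\ref{s-patterns}. The theorem is deduced in Section~\ref{s-proof}, and
Section~\ref{s-example} gives the counterexample just mentioned.

\section{Model and results}\label{s-model}

The metric graph $G_d$ has the vertex set $\ZZ^d$ and the set $E_d$ of edges
$[x,x+e_j]$, $x\in\ZZ^d$, $1\le j\le d$, each a copy of the unit interval. For
$E\subset E_d$ let $L^2(E)$ and $W^{2,2}(E)$ be the Hilbert space direct sums of
$L^2(e)$ and $W^{2,2}(e)$ over $e\in E$. Functions are extended by zero to the
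other edges. For $f\in W^{2,2}(E)$ and a vertex $x$, the vectors
$f(x),f'(x)\in\CC^{2d}$ list the boundary values and the inward derivatives on
the edges at $x$. A \emph{boundary condition} at $x$ requires $(f(x),f'(x))$ to lie
in a given $2d$-dimensional subspace of $\CC^{4d}$ on which the form
$\langle v',w\rangle-\langle v,w'\rangle$ vanishes. The Dirichlet condition is
$f(x)=0$.

\begin{ass}\label{a}
The group $\Gamma$ is either the translation group $\ZZ^d$ or the full automorphism
group of $G_d$. It acts ergodically on a probability space $(\Omega,\PP)$ and
preserves $\PP$. Each edge $e$ carries a random real potential $V(\omega)_e$ from a
finite set $\cB\subset L^\infty(0,1)$, and each vertex $x$ a random boundary
condition $L(\omega)(x)$ from a finite set $\cL$. Every $\gamma\in\Gamma$ transports
the potentials and boundary conditions of $\omega$ to those of $\gamma\omega$.
\end{ass}

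We write $\theta_y$ for the action of $y\in\ZZ^d$ on $\Omega$. For a finite or
infinite set $Q\subset\ZZ^d$ put
\[
E_Q:=\{[x,x+e_j] : x\in Q,\ 1\le j\le d\},
\]
so that $|E_Q|=d|Q|$, and let $\chi_Q$ be the projection onto $L^2(E_Q)$. A vertex
$x$ is \emph{inner} for $Q$ if all edges at $x$ belong to $E_Q$, that is, if
$x,x-e_1,\dots,x-e_d\in Q$. The other endpoints of edges in $E_Q$ form the
boundary $V_Q^\partial$. The operator $H_\omega^Q$ in $L^2(E_Q)$ acts by
$f_e\mapsto-f_e''+V(\omega)_ef_e$ on those $f\in W^{2,2}(E_Q)$ which satisfy
$L(\omega)(x)$ at the inner vertices $x$ and the Dirichlet condition on
$V_Q^\partial$. We set $H_\omega:=H_\omega^{\ZZ^d}$.

It is standard that operators of this kind, built from finitely many potentials
and boundary conditions, are selfadjoint and bounded below, and that their
spectrum is discrete on finite subgraphs \cite{KS99,Kuc04}. Let
$P_\omega^Q(\lambda)$ and $P_\omega(\lambda)$ be the spectral projections of
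$H_\omega^Q$ and $H_\omega$ for $]-\infty,\lambda]$, the former extended by zero to
$L^2(E_d)$. For finite nonempty $Q$ define
\[
n_\omega^Q(\lambda):=\Tr P_\omega^Q(\lambda),\qquad
N_\omega^Q:=\frac{n_\omega^Q}{|E_Q|},
\]
and put $n_\omega^\emptyset:=0$.

A sequence $(Q_l)$ of finite nonempty sets is a \emph{van Hove sequence} if
$|V_{Q_l}^\partial|/|Q_l|\to0$. It is \emph{tempered} if
$|\bigcup_{k<l}(Q_l-Q_k)|\le c|Q_l|$ for some constant $c$, as is the case for the
cubes $[-l,l]^d\cap\ZZ^d$. For an event $A\subset\Omega$ let
\[
\nu_l(A,\omega):=\frac1{|Q_l|}\sum_{y\in Q_l}\one_A(\theta_{-y}\omega).
\]
We say that \emph{frequencies exist} along $(Q_l)$ if $\nu_l(A,\omega)$ converges
almost surely whenever $A$ is determined by finitely many of the $V(\omega)_e$ and
$L(\omega)(x)$.

\begin{thm}\label{t-main}
Under Assumption~\ref{a}, the function
\begin{equation}\label{e-IDS}
N(\lambda):=\frac1{|E_Q|}\int_\Omega\Tr[\chi_QP_\omega(\lambda)\chi_Q]\dd\PP(\omega)
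\end{equation}
is the same for all finite nonempty $Q\subset\ZZ^d$, and it is the distribution
function of a measure on $\RR$. Let $(Q_l)$ be any van Hove sequence.
\begin{enumerate}
\item[(a)] We have $\int_\Omega\|N_\omega^{Q_l}-N\|_\infty\dd\PP(\omega)\to0$.
\item[(b)] If frequencies exist along $(Q_l)$, in particular if $(Q_l)$ is tempered,
then $\|N_\omega^{Q_l}-N\|_\infty\to0$ for almost every $\omega$.
\end{enumerate}
\end{thm}

\begin{rem}
(a) \ The existence of frequencies is claimed for all van Hove sequences in
\cite[Section 4]{GLV07}. Section~\ref{s-example} shows that neither this claim nor
the conclusion of Theorem~\ref{t-main}(b) holds in general. Temperedness is
also assumed in \cite{PSS13}.

(b) \ In \cite{GLV07} the subgraph belonging to $Q$ is described by closed unit cells,
while the calculations use $|E_Q|=d|Q|$. We follow the definition of
\cite{GLV08}, for which this identity is exact. Closed cells lead to the same
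limit, see Remark~\ref{r-cells}.

(c) \ The trace in \eqref{e-IDS} equals $\Tr[\chi_QP_\omega(\lambda)]$. Indeed,
$P_\omega(\lambda)$ maps boundedly into $W^{2,2}(E_d)$, and the embedding of
$W^{2,2}(E_Q)$ in $L^2(E_Q)$ is trace class.
\end{rem}

\section{Perturbations of finite rank per unit volume}\label{s-rank}

We begin with a deterministic statement, which takes the place of the min-max
principle on infinite graphs.

\begin{lem}\label{l-injective}
Let $H,H'$ be two operators of the above kind, on the same subgraph and with the
same potential, whose boundary conditions agree outside a set $Z$ of vertices.
Let $P,P'$ be their spectral projections for $]-\infty,\lambda]$, and let
$\beta f:=(f(x),f'(x))_{x\in Z}\in\ell^2(Z;\CC^{4d})$. Then
\[
Tf:=(P'Pf,\ \beta Pf)
\]
defines a bounded operator with $\ker T=\ker P$.
\end{lem}

\begin{proof}
As $H$ is bounded below, $\ran P\subset\cD(H)\subset W^{2,2}$. By the closed graph
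theorem $P$ is bounded from $L^2$ to $W^{2,2}$, and $\beta$ is bounded on $W^{2,2}$.

Let $f\in\ran P$ with $Tf=0$. Since $\beta f=0$, the function $f$ satisfies every
boundary condition on $Z$. Hence $f\in\cD(H')$ and
$\langle f,(H'-\lambda)f\rangle=\langle f,(H-\lambda)f\rangle\le0$. Since $P'f=0$, the
spectral measure of $f$ for $H'$ is carried by $]\lambda,\infty[$. Thus $f=0$.
\end{proof}

Next we let the set $Q$ vary together with $\omega$. The translations act on pairs
$(\omega,Q)$, $Q\subset\ZZ^d$, by $(\omega,Q)\mapsto(\theta_y\omega,Q+y)$.

\begin{dfn}
An \emph{ensemble} is a translation invariant measure $m$ on the set of pairs
$(\omega,Q)$ such that $m\{0\in Q\}=1$. Its total mass may be infinite. Its IDS is
\[
N_m(\lambda):=\frac1d\int\Tr[\chi_{\{0\}}P_\omega^Q(\lambda)\chi_{\{0\}}]\dd m(\omega,Q).
\]
\end{dfn}

By invariance, every finite $C\subset\ZZ^d$ satisfies
\begin{equation}\label{e-inv}
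\int|Q\cap C|\dd m=|C|,\qquad
\int\Tr[\chi_CP_\omega^Q(\lambda)\chi_C]\dd m=d|C|\,N_m(\lambda).
\end{equation}
Both sides of Theorem~\ref{t-main} are of the form $N_m$. Namely, for
$\omega\in\Omega$ and finite nonempty $R\subset\ZZ^d$ the measures
\[
m_\infty:=\PP\otimes\delta_{\ZZ^d},\qquad
m_{\omega,R}:=\frac1{|R|}\sum_{y\in\ZZ^d}\delta_{(\theta_{-y}\omega,\,R-y)}
\]
are ensembles, and
\begin{equation}\label{e-two}
N_{m_\infty}=N,\qquad
N_{m_{\omega,R}}=\frac1{d|R|}\sum_{y\in\ZZ^d}\Tr[\chi_{\{y\}}P_\omega^R(\cdot)\chi_{\{y\}}]
=N_\omega^R.
\end{equation}

\begin{prp}\label{p-main}
Let $m$ be an ensemble, $M\in\NN$ and $C:=\{0,\dots,M-1\}^d$. Then $N_m$ is finite and
\[
\Big\|N_m-\frac1{d|C|}\int n_\omega^{Q\cap C}\dd m\Big\|_\infty\le\frac{4d}M .
\]
\end{prp}

\begin{proof}
Let $S$ be the set of vertices with at least one coordinate divisible by $M$.
These are exactly the vertices which are inner for none of the tiles $C+y$,
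$y\in M\ZZ^d$. Imposing the Dirichlet condition on $S$ therefore turns
$H_\omega^Q$ into
\[
\widetilde H_\omega^Q=\bigoplus_{y\in M\ZZ^d}H_\omega^{Q\cap(C+y)},
\]
and it changes the boundary conditions only on $Z:=S\cap Q$.

Fix $\lambda$ and apply Lemma~\ref{l-injective} to these two operators, in either
order. We regard $T$ as a map from $L^2(E_d)$ to
$L^2(E_d)\oplus\ell^2(\ZZ^d;\CC^{4d})$. By the lemma, the partial isometry $U$ in the
polar decomposition of $T$ satisfies
\[
U^*U=P,\qquad UU^*\le P'\oplus\one_Z .
\]
For $y\in M\ZZ^d$ put $\pi_y:=\chi_{C+y}\oplus\one_{C+y}$. Translation by such a $y$
preserves $S$, so it carries the operator $U$ of a pair $(\omega,Q)$ to that of the
translated pair. Let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. Invariance of $m$
gives the middle equality in the following calculation, in which all terms are
nonnegative and $y$ runs over $M\ZZ^d$:
\begin{align*}
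\int\Tr[\chi_CP\chi_C]\dd m
&=\sum_y\int\|\pi_yU\chi_C\|_2^2\dd m
 =\sum_y\int\|\pi_0U\chi_{C-y}\|_2^2\dd m\\
&=\int\Tr[\pi_0UU^*\pi_0]\dd m
 \le\int\Tr[\chi_CP'\chi_C]\dd m+4d\int|Z\cap C|\dd m .
\end{align*}
By \eqref{e-inv} the last integral is $|S\cap C|\le dM^{d-1}$. The integrated trace
equals $d|C|N_m(\lambda)$ for $H_\omega^Q$, and it equals
$\int n_\omega^{Q\cap C}(\lambda)\dd m$ for $\widetilde H_\omega^Q$. The latter is
finite, as the integrand takes finitely many values and vanishes outside a set
of measure at most $|C|$. Now use both orders and divide by $d|C|=dM^d$.
\end{proof}

\begin{rem}
The integrands above are measurable for the usual reasons. Extend the operators
by Dirichlet Laplacians on the edges outside $E_Q$. Cutoff functions which are
constant near the vertices show that the compactly supported elements of the
domain form a core. So the resolvents depend strongly continuously on
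$(V,L,Q)$ in the product topology, and $P,P'$ are measurable. Each $Pf$ is
measurable in the separable space $W^{2,2}$ as well, since the $L^2$-continuous
functionals are dense in its dual. Hence $T$ is measurable, and so is $U$, the
strong limit of $T(T^*T+1/k)^{-1/2}$ as $k\to\infty$.
\end{rem}

\section{Patterns}\label{s-patterns}

We now exploit the finiteness of $\cB$ and $\cL$. Let $C=\{0,\dots,M-1\}^d$. If
$Q\cap C\ne\emptyset$, the \emph{pattern} of $(\omega,Q)$ consists of the set $Q\cap C$,
the potentials on $E_{Q\cap C}$ and the boundary conditions at the points of
$Q\cap C$. For given $M$ there are finitely many patterns $p$, and we identify each
with the set of pairs which have this pattern.

Let $n_D(\lambda):=\lfloor\sqrt{\max(\lambda,0)}/\pi\rfloor$ be the counting function of
the Dirichlet Laplacian on the unit interval, and put
\[
b:=\max_{V\in\cB}\|V\|_\infty,\qquad K:=4d+1+\sqrt b/\pi .
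\]

\begin{cor}\label{c-patterns}
For all ensembles $m,m'$ and all $M\in\NN$ we have $\|N_m-n_D\|_\infty\le K$ and
\[
\|N_m-N_{m'}\|_\infty\le\frac{8d}M+K\sum_p|m(p)-m'(p)| .
\]
\end{cor}

\begin{proof}
A pattern $p$ determines $w_p:=|Q\cap C|/|C|\le1$ and $N_p:=N_\omega^{Q\cap C}$. By
\eqref{e-inv} we have $\sum_pm(p)w_p=1$. So Proposition~\ref{p-main} reads
\begin{equation}\label{e-pattern}
\Big\|N_m-n_D-\sum_pm(p)\,w_p\,(N_p-n_D)\Big\|_\infty\le\frac{4d}M .
\end{equation}
For $M=1$ each $N_p$ is an average of Dirichlet counting functions of single edges.
The $k$-th eigenvalue of such an edge is within $b$ of $(k\pi)^2$, whence
$\|N_p-n_D\|_\infty\le1+\sqrt b/\pi$. This proves the first assertion. In view of
\eqref{e-two}, it yields $\|N_p-n_D\|_\infty\le K$ for every $M$ and $p$. The second
assertion follows by comparing \eqref{e-pattern} for $m$ and $m'$.
\end{proof}

\section{Proof of the main result}\label{s-proof}

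We use the ergodic theorem in the following form. Suppose that the translations
act ergodically, that $(Q_l)$ is a van Hove (hence F\o lner) sequence and that $A$
is an event. Then $\nu_l(A,\cdot)\to\PP(A)$ in $L^2(\PP)$, see \cite{Tem92}. If
$(Q_l)$ is tempered, the convergence also holds almost surely \cite{Lin01}.

\begin{proof}[Proof of Theorem~\ref{t-main}]
By \eqref{e-inv} for $m_\infty$, the right hand side of \eqref{e-IDS} does not depend on
$Q$. It is finite by Proposition~\ref{p-main}, and it is the distribution function
of the measure
$I\mapsto d^{-1}\int\Tr[\chi_{\{0\}}\one_I(H_\omega)\chi_{\{0\}}]\dd\PP$.

\smallskip

\emph{The error bound.} Fix $M$. For a pattern $p$ let
$A_p:=\{\omega:(\omega,\ZZ^d)\in p\}$, so that $m_\infty(p)=\PP(A_p)$. We compare
\begin{align*}
|Q_l|\,m_{\omega,Q_l}(p)&=\sharp\{y\in\ZZ^d:(\theta_{-y}\omega,Q_l-y)\in p\},\\
|Q_l|\,\nu_l(A_p,\omega)&=\sharp\{y\in Q_l:(\theta_{-y}\omega,\ZZ^d)\in p\}.
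\end{align*}
A point $y$ makes the same contribution to both counts if $C+y$ is contained in
$Q_l$ or disjoint from $Q_l$. Otherwise $C+y$ contains neighbours $x-e_j$ and $x$ of
which exactly one lies in $Q_l$, and then $x\in V_{Q_l}^\partial$. So there are at most
$M^d|V_{Q_l}^\partial|$ exceptional $y$, and each enters either count for at most one
$p$. Corollary~\ref{c-patterns} and \eqref{e-two} now give, for all $\omega$, $l$
and $M$,
\begin{equation}\label{e-error}
\|N_\omega^{Q_l}-N\|_\infty\le\frac{8d}M+2KM^d\,\frac{|V_{Q_l}^\partial|}{|Q_l|}
+K\sum_p|\nu_l(A_p,\omega)-\PP(A_p)| .
\end{equation}

\emph{The translation group.} Let $\Gamma=\ZZ^d$. As $l\to\infty$, the finite sum in
\eqref{e-error} tends to zero in the mean. If frequencies exist, it also does so
almost surely, since an almost sure limit must agree with the limit in the mean.
Letting first $l\to\infty$ and then $M\to\infty$ proves (a) and (b).

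\smallskip

\emph{The full group.} Now the translations alone need not act ergodically. Write
$\Gamma=\ZZ^d\rtimes\Gamma_0$, where $\Gamma_0$ is the finite stabilizer of the origin.
If a translation invariant event has positive probability, then its
$\Gamma_0$-images cover $\Omega$ up to a null set, so this probability is at least
$1/|\Gamma_0|$. Hence there is a minimal such event, and its distinct images
$\Omega_1,\dots,\Omega_r$ partition $\Omega$ up to null sets. The translations are
ergodic for each $\PP_i:=\PP(\,\cdot\mid\Omega_i)$. By the previous case, (a) and (b)
hold for $\PP_i$ with the limit
\[
N_i(\lambda)=\frac1{2d}\int\sum_{e\ni0}\Tr[\chi_eP_\omega(\lambda)\chi_e]\dd\PP_i(\omega).
\]
Here $\chi_e$ projects onto $L^2(e)$, and we have used translation invariance to
count both edges at the origin in each direction. The integrand is
$\Gamma_0$-invariant and $\Gamma_0$ permutes the $\PP_i$ transitively. So the $N_i$
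coincide, and they equal their average $N$.
\end{proof}

\begin{rem}\label{r-cells}
Passing from $E_Q$ to the edges of the closed cells $Q+[0,1]^d$ adds
$O(|V_Q^\partial|)$ edges. Let $Z$ be the set of their endpoints. By
Lemma~\ref{l-injective} and a dimension count, the new counting function differs by
at most $4d|Z|$ from the sum of $n_\omega^Q$ and the Dirichlet counting functions of the
added edges. These, like $N_\omega^Q$, are within $K$ of $n_D$. Thus the normalized
counting function changes by $O(|V_Q^\partial|/|Q|)$, uniformly in $\omega$ and
$\lambda$, and (a) and (b) remain valid.
\end{rem}

\section{A van Hove sequence without almost sure convergence}\label{s-example}

It is well known that the pointwise ergodic theorem can fail for moving averages
\cite{AdJ75}. The same mechanism affects the counting functions.

Put the Dirichlet condition at every vertex, and let the potentials be
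independent and equal to the constant $0$ or $1$ with probability $1/2$ each.
Assumption~\ref{a} holds for both groups. An edge has one eigenvalue in
$]-\infty,\pi^2]$ if its potential is $0$, and none otherwise. So $N(\pi^2)=1/2$, while
$N_\omega^Q(\pi^2)$ is the proportion of edges in $E_Q$ with potential $0$.

For every $k\in\NN$ choose $2^{dk^d}$ translates of $\{0,\dots,k-1\}^d$, in such a way
that all the chosen cubes are pairwise disjoint. Listed by size, they form a van
Hove sequence $(Q_l)$. The events that the potential vanishes on all of $E_{Q_l}$ are
independent, and for each $k$ their probabilities add up to $1$. By the
Borel-Cantelli lemma, almost surely
\[
N_\omega^{Q_l}(\pi^2)=1\ne N(\pi^2)\quad\text{for infinitely many }l .
\]
Thus, without the hypothesis of Theorem~\ref{t-main}(b), almost sure convergence can
fail even at a single energy.

\end{document}
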